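# Differential elimination for dynamical models in output-polynomial time, with applications to structural identifiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Goodbrake, Harrington and Pogudin describe the input-output relations of a rational ODE model by *projections*, which they compute by repeated resultants. Their algorithm, like the later ones based on support bounds, can take exponential time when the answer is short. We give a randomized algorithm whose bit complexity is linear in the number of terms of the projections and polynomial in their degree and in the length of the model. The numbers of states, inputs, outputs and parameters are unrestricted. We also compute the characteristic set of the input-output ideal in time polynomial in its size, the degree of the projections and the length of the model. For a fixed number of parameters, a bound of the same form holds for deciding single-experiment identifiability, multi-experiment identifiability, and whether the two coincide. Three reductions limit how far these results can be strengthened.

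## 1. Introduction

### 1.1. Overview

Consider a model in state-space form

$$
\Sigma:\qquad \mathbf x'=\mathbf f(\mathbf x,\boldsymbol\mu,\mathbf u),\qquad \mathbf y=\mathbf g(\mathbf x,\boldsymbol\mu,\mathbf u), \tag{1}
$$

with $n$ states $\mathbf x$, $m$ outputs $\mathbf y$, $\ell$ constant parameters $\boldsymbol\mu$ and inputs $\mathbf u$. Here $\mathbf f$ and $\mathbf g$ are rational functions over $\mathbb Q$. An experiment gives access only to $\mathbf y$ and $\mathbf u$, so the analysis of a model often starts by eliminating $\mathbf x$.

Dong, Goodbrake, Harrington and Pogudin [DGHP] represent the result by one hypersurface per output, called a projection. Their main theorems give algorithms for the projections (Theorem 3.1 there), for the field of definition of the input-output ideal (Theorem 3.2), and for identifiability (Theorem 3.4). They leave complexity bounds as an open problem.

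The projections can be exponentially large. The natural question is therefore whether elimination is possible in time polynomial in the size of its *result*. We show that it is, with exponents counted in unary.

1. **Elimination.** We compute the projections in time linear in their number of terms and polynomial in their degree and the length of $\Sigma$ (Theorem 3.1). We also compute the characteristic set and the field of definition (Theorem 3.2).
2. **Identifiability.** We give a test with a running time bound and no inconclusive outcome (Theorem 3.3).

Our algorithms are Monte Carlo, whereas the elimination algorithm of [DGHP] never errs. Theorem 3.4 gives an obstacle to removing the error. We have not optimized the polynomial bounds or implemented the algorithms.

### 1.2. Elimination

The costs of earlier methods are governed by quantities that may be exponential in the size of the result.

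**Example 1.1.** Let $x_i'=0$, $y_1=x_1$, and $y_i=x_i-x_{i-1}^2$ for $2\le i\le n$. The input-output projections are $y_1',\dots,y_n'$. The algorithm of [DGHP, §4.2] also maintains projections for the states. It therefore writes out $x_n=y_n+(y_{n-1}+(\cdots)^2)^2$, which has more than $2^{n-2}$ terms.

Methods based on geometric resolutions [DJS, Sch] depend on the degree of a variety that still involves the states. That degree is also exponential in Example 1.1.

The most recent algorithms treat polynomial models with one output. They are due to Mukhina and Pogudin [MP1, MP2] and to Jeronimo and Lanciano [JL]. They solve a linear system with one unknown for each monomial allowed by an a priori support bound. For $x_1'=x_2,\dots,x_{n-1}'=x_n$, $x_n'=x_1^2$, $y=x_1$, the bound allows exponentially many monomials, while the answer is $y^{(n)}-y^2$. We know of no earlier output-polynomial algorithm, even for one output.

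We use the Lie derivatives of the outputs as a parametrization of the input-output variety. Inverting it formally along a generic line gives a power series root of a projection. A Wronskian-type matrix turns this root into a small circuit for the projection, and Zippel's interpolation [Zip] expands the circuit.

Recovering a minimal polynomial from a power series root, and combining this with sparse interpolation, are ideas from the factoring algorithms of Kaltofen [Kal] and Kaltofen–Trager [KT]. Here the parametrization replaces the polynomial to be factored. Kayal's hardness results for annihilating polynomials [Kay] concern exponential degrees and do not conflict with our bound.

With several outputs, the projections may have extraneous components. In [DGHP, §4.4] these are removed using an iterated resultant whose degree can be exponential in $m$. We describe the right component as an orbit of the monodromy group, and run a version of Zippel's method on this orbit without listing it. For earlier uses of monodromy in factoring, see [BCGW]. For interpolation of triangular sets from a whole Galois orbit, see [Led].

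### 1.3. Identifiability

The test in [DGHP] decides multi-experiment identifiability. It then checks a sufficient condition for the answer to hold for a single experiment, and this check is inconclusive on one of the benchmarks there.

Complete algorithms for the single-experiment problem are known [HOPY, OPPS1], and [DP, DPR] compute concise generators of the relevant fields. Our criterion is a geometric form of the Wronskian description in [OPPS1]. The new point is the running time: once the input-output equations are counted in the size, only the number of parameters enters the exponent.

### 1.4. Structure of the paper

Section 2 fixes definitions and Section 3 states the results. Sections 4 and 5 treat projections and characteristic sets. Section 6 treats identifiability, and Section 7 contains the reductions.

## 2. Preliminaries

### 2.1. Differential algebra

We write $a^{(<h)}=(a,a',\dots,a^{(h-1)})$ and $a^{(\infty)}=(a,a',\dots)$, and use the same notation for tuples. The equations (1) and $\boldsymbol\mu'=0$ make $\mathcal K=\mathbb C(\boldsymbol\mu,\mathbf x,\mathbf u^{(\infty)})$ a differential field containing $\mathbf y$. The *input-output ideal* $P$ is the kernel of the differential homomorphism

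$$
\mathbb C(\boldsymbol\mu)[\mathbf Y^{(\infty)},\mathbf U^{(\infty)}]\to\mathcal K,\qquad \mathbf Y\mapsto\mathbf y,\quad \mathbf U\mapsto \mathbf u .
$$

This is the prime ideal studied in [DGHP]; see [HOPY, Lemmas 3.1 and 3.2].

**Lemma 2.1.** For elements $a_1,\dots,a_N$ of a differential field, every row $(a_1^{(i)},\dots,a_N^{(i)})$ is a linear combination, over that field, of the rows with $i<N$.

*Proof.* Some row with $i\le N$ is a combination of the preceding rows. Differentiating this relation repeatedly expresses every later row through the same rows. ∎

### 2.2. Projections and characteristic sets

A tuple $\mathbf h\in\mathbb Z_{\ge0}^m$ is a *parametric profile* if $\mathbf y^{(<\mathbf h)}$ is a transcendence basis of $\mathbb C(\boldsymbol\mu,\mathbf u^{(\infty)},\mathbf y^{(\infty)})$ over $\mathbb C(\boldsymbol\mu,\mathbf u^{(\infty)})$. Then $\sum h_i\le n$. Put

$$
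\mathbf w=(\boldsymbol\mu,\mathbf x,\mathbf u^{(\le n)}),\qquad
\mathbf t=(t_1,\dots,t_r)=(\boldsymbol\mu,\mathbf u^{(\le n)},\mathbf y^{(<\mathbf h)}),\qquad
z_i=y_i^{(h_i)} .
$$

All $t_j$ and $z_i$ lie in $\mathbb Q(\mathbf w)$, which is linearly disjoint from $\mathbb C(\mathbf u^{(n+1)},\mathbf u^{(n+2)},\dots)$ over $\mathbb Q$. Hence the $t_j$ are algebraically independent and the $z_i$ are algebraic over $\mathbb Q(\mathbf t)$. Adjoining $\mathbb C$ and the higher derivatives of $\mathbf u$ creates no new relations. We write $\mathbf T,\mathbf Z$ for the indeterminates corresponding to $\mathbf t,\mathbf z$.

Call a polynomial over $\mathbb Z[\mathbf T]$ *primitive* if its coefficients are coprime in $\mathbb Z[\mathbf T]$. We fix its sign by making the lexicographically leading integer coefficient positive.

**Definition 2.2.** The *projection* $p_i\in\mathbb Z[\mathbf T][Z_i]$ is the primitive minimal polynomial of $z_i$ over $\mathbb Q(\mathbf t)$.

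**Definition 2.3.** Let $K_k=\mathbb Q(\mathbf t,z_1,\dots,z_k)$ and $d_k=[K_k:K_{k-1}]$. The monomials $z_1^{\alpha_1}\cdots z_k^{\alpha_k}$ with all $\alpha_j<d_j$ are called *standard*. They form a basis of $K_k$ over $\mathbb Q(\mathbf t)$. Let $C_k\in\mathbb Z[\mathbf T][Z_1,\dots,Z_k]$ be the primitive relation expressing $z_k^{d_k}$ in this basis. We call $C_1,\dots,C_m$ the *characteristic set*.

Let $H$ be the product of the initials and separants of the $C_k$, that is, of their leading coefficients and partial derivatives with respect to $Z_k$. Then $H\notin P$. Write

$$
C_k=\sum_{j=1}^{N_k}a_{kj}(\boldsymbol\mu)M_{kj},\qquad a_{kj}\neq0, \tag{2}
$$

with distinct monomials $M_{kj}$ in $\mathbf Y^{(\infty)},\mathbf U^{(\infty)}$. The following facts are standard (cf. [OPT]).

**Lemma 2.4.**

1. If $Q\in P$ lies in the ring $\mathbb C[\boldsymbol\mu][\mathbf Y^{(\infty)},\mathbf U^{(\infty)}]$, then some $H^NQ$ lies in the ideal of this ring generated by the $C_k$ and their derivatives.
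2. The ratios $a_{kj}/a_{k1}$ generate the field of definition of $P$.

*Proof.* Rank the $Y_i^{(a)}$ lexicographically by $(a-h_i,i)$, above all derivatives of $\mathbf U$. Then $Z_k$ is the leader of $C_k$. The Ritt remainder of $Q$ belongs to $P$ and is a combination of standard monomials, so it is zero. This proves (1).

It follows that $P$ is the saturation by $H$ of the differential ideal generated by the $C_k$. So $P$ is defined over the field generated by the ratios. Conversely, an element of $P$ supported on the monomials $M_{kj}$ equals $\lambda C_k$ with $\lambda\in\mathbb C(\mathbf T)$. Primitivity and a comparison of degrees give $\lambda\in\mathbb C(\boldsymbol\mu)$. This one-dimensional subspace of $P$ is defined over every field over which $P$ is defined. ∎

### 2.3. Structural identifiability

Let $\mathcal E=\mathbb C(\mathbf y^{(\infty)},\mathbf u^{(\infty)})\subset\mathcal K$. A function $\varphi\in\mathbb C(\boldsymbol\mu)$ is *globally single-experiment (SE) identifiable* if $\varphi\in\mathcal E$. It is *locally* SE-identifiable if it is algebraic over $\mathcal E$. *Multi-experiment (ME) identifiability* means SE-identifiability for some finite number of copies of $\Sigma$ that share the parameters.

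By [OPPS1, Theorem 21], the globally ME-identifiable functions form the field generated over $\mathbb C$ by the field of definition of $P$. By Lemma 2.4, this field is

$$
F=\mathbb C(a_{kj}/a_{k1}: 1\le k\le m,\ 1\le j\le N_k).
$$

### 2.4. Model of computation

Numerators and denominators are given as lists of terms, with integer coefficients in binary and exponents in unary. Let $L$ be the length of the input. We count bit operations.

An algorithm *computes an object in time $\mathcal T$* if, with probability at least $3/4$, it returns that object within $\mathcal T$ steps. Our outputs are uniquely determined, so running $O(\log(1/\varepsilon))$ copies until a majority agree lowers the error to $\varepsilon$. We use this without comment when composing algorithms.

Intermediate rational functions are stored as *circuits*, that is, straight-line programs with operations $+,-,\times,\div$ starting from the variables and $1$. A circuit of size $N$ can be rewritten as a quotient of two division-free circuits of size $O(N)$. Their values have degrees and coefficient bit-lengths $2^{O(N)}$. Evaluation at a random point modulo a random prime tests them for zero in polynomial time [IM]. Consequently, $N$ field operations and zero tests in a rational function field over $\mathbb Q$ take time $\operatorname{poly}(N)$. This applies in particular to Gaussian elimination.

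A rational function has *weight at most $\Lambda$* if it is a quotient of integer polynomials whose degrees, coefficient bit-lengths and numbers of variables are at most $\Lambda$. Sums, products and determinants formed from at most $\Lambda$ such functions have weight $\operatorname{poly}(\Lambda)$, as do substitutions of such functions into one another. This follows from submultiplicativity of the $\ell^1$-norm of the coefficients.

For a derivation $\partial$ of a field $K\supset\mathbb Q$, the *Taylor homomorphism* is

$$
\theta:K\to K[[s]],\qquad \theta(a)=\sum_{k\ge0}\frac{\partial^ka}{k!}s^k .
$$

**Lemma 2.5.** Let $\partial$ be a derivation of $\mathbb Q(\boldsymbol\xi)$. Suppose that $\eta$ and all $\partial\xi_i$ have weight at most $\Lambda$ and are given by a circuit of size at most $\Lambda$. Then $\eta,\partial\eta,\dots,\partial^N\eta$ have weight $\operatorname{poly}(\Lambda,N)$, and a circuit for them can be found in time $\operatorname{poly}(\Lambda,N)$.

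*Proof.* The series $\boldsymbol\omega=\theta(\boldsymbol\xi)$ solves $d\boldsymbol\omega/ds=(\partial\boldsymbol\xi)(\boldsymbol\omega)$ with $\boldsymbol\omega(0)=\boldsymbol\xi$. Compute it modulo $s^{N+1}$ by Picard iteration, and substitute it into $\eta$. Every series to be inverted has as constant term a divisor of the given circuit, which is nonzero.

For the weights, write $\partial=D^{-1}\partial_0$, where $D$ is a common denominator of $\eta$ and the $\partial\xi_i$. We have

$$
\partial(R/D^j)=(D\,\partial_0R-jR\,\partial_0D)/D^{j+2}.
$$

So each differentiation adds only $\operatorname{poly}(\Lambda,N)$ to the degree and to the logarithm of the $\ell^1$-norm of the numerator. ∎

We apply this to $\mathcal K$ after setting a sufficiently high derivative of $\mathbf u$ to zero. Thus $\mathbf t$ and $\mathbf z$ have weight $\operatorname{poly}(L)$ and a circuit of size $\operatorname{poly}(L)$ (cf. [Sed]). This circuit divides only by integers and by the denominators of the model.

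## 3. Main theoretical results

Let $\delta$ be the largest total degree of the projections and $\tau$ their total number of terms. Let $B$ be the largest among the total degrees and numbers of terms of the $C_k$. In all these quantities the parameters count as variables. None of them is given to the algorithms.

### 3.1. Computing input-output relations

**Theorem 3.1 (Model $\Rightarrow$ Projections).** A parametric profile can be computed in time $\operatorname{poly}(L)$. For any given parametric profile, the projections can be computed in time

$$
\tau\cdot\operatorname{poly}(L,\delta).
$$

Linear dependence on $\tau$ is optimal, since the result has to be written down.

**Theorem 3.2 (Model $\Rightarrow$ Characteristic set and field of definition).** Let a parametric profile be given.

1. The degrees $d_1,\dots,d_m$ can be computed in time $\operatorname{poly}(L,\delta)$. In particular, one can decide in this time whether the projections already form the characteristic set.
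2. The characteristic set, and hence generators of $F$, can be computed in time $\operatorname{poly}(L,\delta,B)$. For a bounded number of outputs this is $\operatorname{poly}(L,B)$.

We do not know whether $\delta$ can be removed from part (2) when $m$ is unbounded.

### 3.2. Assessing identifiability

**Theorem 3.3 (Characteristic set $\Rightarrow$ Identifiability).** Let $\varphi\in\mathbb Q(\boldsymbol\mu)$ be included in the input of length $L$. Given the characteristic set, one can decide in time $(LB)^{O(\ell^2+1)}$:

- whether $\varphi$ is globally, only locally, or not ME-identifiable;
- the same for SE-identifiability;
- whether the fields of globally SE- and ME-identifiable functions coincide.

For fixed $\ell$, the whole analysis therefore takes time $\operatorname{poly}(L,\delta,B)$.

### 3.3. Limits

**Theorem 3.4.**

1. Write exponents in binary, in both the model and the result. If a profile and its projections can be computed in time polynomial in the lengths of the model and the result, then $\mathsf{NP}\subseteq\mathsf{BPP}$.
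2. If Theorem 3.1 holds for an algorithm that never returns a wrong answer, then identity testing for algebraic branching programs is in $\mathsf{ZPP}$.
3. If the bound in Theorem 3.3 can be replaced by $\operatorname{poly}(L,\delta,B)$ uniformly in $\ell$, then graph isomorphism is in $\mathsf{BPP}$.

## 4. Computing the projections

### 4.1. Linear relations along a generic line

In this subsection and the next, $t_1,\dots,t_r\in\mathbb Q(\mathbf w)$ are algebraically independent, and $\eta_1,\dots,\eta_q\in\mathbb Q(\mathbf w)$ are algebraic over $\mathbb Q(\mathbf t)$.

Complete $\mathbf t$ to a transcendence basis of $\mathbb Q(\mathbf w)$ by some of the variables $\mathbf w$. Take new variables $\mathbf v=(v_1,\dots,v_r)$ and put $K=\mathbb Q(\mathbf w,\mathbf v)$. Let $\partial$ be the derivation of $K$ with $\partial t_i=v_i$ that kills $\mathbf v$ and the added basis elements. Its Taylor homomorphism satisfies $\theta(\mathbf t)=\mathbf t+s\mathbf v$.

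**Lemma 4.1.** The space of $K(s)$-linear relations among the $\theta(\eta_j)$ has the same dimension as the space of $\mathbb Q(\mathbf t)$-linear relations among the $\eta_j$.

Suppose this dimension is one, and let $\mathbf c=(c_1,\dots,c_q)\in\mathbb Z[\mathbf T]^q$ be a relation with coprime entries. Then the relations in $K[s]^q$ are the $K[s]$-multiples of $\mathbf c(\mathbf t+s\mathbf v)$, and $\deg_s c_j(\mathbf t+s\mathbf v)=\deg c_j$.

*Proof.* The field $K(s)=\mathbb Q(\mathbf t+s\mathbf v)(\mathbf w,s)$ is purely transcendental over $\theta(\mathbb Q(\mathbf t))=\mathbb Q(\mathbf t+s\mathbf v)$. Inside $K((s))$ it is therefore linearly disjoint from the algebraic extension generated by the $\theta(\eta_j)$. This gives the first claim.

For the second, we show that the $c_j(\mathbf t+s\mathbf v)$ are coprime in $K[s]$. Otherwise, by the Gauss lemma, they have a common factor $g\in\mathbb Q(\mathbf w)[\mathbf v,s]$ with $\deg_sg>0$. They are coprime in $\mathbb Q(\mathbf w,s)[\mathbf v]$, because $\mathbf v\mapsto\mathbf t+s\mathbf v$ is an invertible affine substitution there. So $g$ does not involve $\mathbf v$. Setting $\mathbf v=0$ shows that $g$ divides a nonzero constant $c_j(\mathbf t)\in\mathbb Q(\mathbf w)$, a contradiction.

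Finally, the coefficient of $s^{\deg c_j}$ in $c_j(\mathbf t+s\mathbf v)$ is the top homogeneous part of $c_j$ evaluated at $\mathbf v$. ∎

For $e\ge0$ put $N=q(e+1)$. Let $W_e=W_e(\eta_1,\dots,\eta_q)$ be the $N\times N$ matrix over $K$ of the linear map

$$
(\gamma_1,\dots,\gamma_q)\longmapsto\sum_j\gamma_j\theta(\eta_j)\bmod s^N,\qquad \gamma_j\in K[s],\quad \deg\gamma_j\le e .
$$

Because the base point is generic, this truncation loses nothing.

**Lemma 4.2.** If $\boldsymbol\gamma\in\ker W_e$, then $\sum_j\gamma_j\theta(\eta_j)=0$.

*Proof.* Adjoin a variable $s_0$ with $\partial s_0=1$, so that $\theta(s_0)=s_0+s$. Write $\gamma_j=\sum_{i\le e}\gamma_{ij}(s_0+s)^i$ with $\gamma_{ij}\in K(s_0)$. The coefficient of $s^k$ in $\sum_j\gamma_j\theta(\eta_j)$ equals

$$
\frac1{k!}\sum_{i,j}\gamma_{ij}\,\partial^k(s_0^i\eta_j).
$$

It vanishes for $k<N$. By Lemma 2.1 for the $N$ elements $s_0^i\eta_j$, it vanishes for all $k$. ∎

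### 4.2. From the kernel to a sparse polynomial

We use Zippel's algorithm [Zip] with fast solution of transposed Vandermonde systems [KL]. Suppose a polynomial over $\mathbb F_p$ has $k$ variables, degree at most $d$, and an unknown number $\tau$ of terms. The algorithm recovers it from $O(kd\tau)$ evaluations and $\tau\operatorname{poly}(k,d,\log p)$ further bit operations. It fails with probability at most $(kd\tau)^{O(1)}/p$.

**Lemma 4.3.** Let $A\in\mathbb Z[\mathbf X]$ have coprime coefficients and $\tau(A)$ terms. Suppose we are given a circuit for $\lambda(\mathbf w)A(\mathbf X)$, where $0\ne\lambda\in\mathbb Q(\mathbf w)$. Let $\Lambda$ be a known bound on the circuit size, the degree of $A$ and its coefficient bit-lengths. Then $\pm A$ can be computed in time $\tau(A)\operatorname{poly}(\Lambda)$.

A nonzero restriction of $A$ to a plane parametrized with integers of bit-length at most $\Lambda$ can be computed, up to a constant factor, in time $\operatorname{poly}(\Lambda)$.

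*Proof.* Write the circuit as a quotient $R_1/R_2$ of division-free circuits, and write $\lambda=\lambda_1/\lambda_2$ in lowest terms in $\mathbb Z[\mathbf w]$. Then $\lambda_1A/\lambda_2$ is also in lowest terms, so

$$
\lambda_1A\mid R_1,\qquad \lambda_2\mid R_2. \tag{3}
$$

Choose a random prime $p$ with $\operatorname{poly}(\Lambda)$ bits and a random point $\mathbf w^*$ over $\mathbb F_p$. With high probability, both $R_i(\mathbf w^*,\mathbf X)$ are nonzero modulo $p$. By (3), $\lambda^*=\lambda(\mathbf w^*)$ is then defined and nonzero. The circuit evaluates $\lambda^*A$ wherever $R_2(\mathbf w^*,\mathbf X)\ne0$.

To evaluate $\lambda^*A$ at an arbitrary point $\boldsymbol\xi$, choose $\boldsymbol\xi'$ at random and interpolate from the points $\boldsymbol\xi+j\boldsymbol\xi'$, $1\le j\le\Lambda+1$. Each of them is uniformly distributed, so it is a zero of $R_2$ with probability at most $2^{O(\Lambda)}/p$. Since $\tau(A)\le(\Lambda+1)^\Lambda$, a prime of polynomial length makes the total failure probability small.

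Apply Zippel's algorithm and divide by the leading coefficient. For $p>2^{2\Lambda+1}$, rational reconstruction recovers the ratios of the coefficients of $A$. Clearing denominators gives $\pm A$.

For the restriction, use dense interpolation in two variables and a prime large enough for its coefficients, which have bit-length $\operatorname{poly}(\Lambda)$. ∎

**Proposition 4.4.** Suppose that $\mathbf t,\boldsymbol\eta$ have weight at most $\Lambda\ge q$ and are given by a circuit of size at most $\Lambda$. Then $\ker W_e$ can be computed in time $\operatorname{poly}(\Lambda,e)$.

Suppose also that the $\eta_j$ satisfy, up to scaling, at most one linear relation over $\mathbb Q(\mathbf t)$. Then $W_e$ is singular if and only if there is a nonzero relation with polynomial coefficients of degree at most $e$. In that case let $A=\sum c_j(\mathbf T)E_j$ be the primitive relation, where the $E_j$ are new variables.

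1. A circuit for $\lambda(\mathbf w)A$, with some $\lambda\neq0$, can be computed in time $\operatorname{poly}(\Lambda,e)$.
2. The coefficients of $A$ have bit-length $\operatorname{poly}(\Lambda,e)$.
3. $A$ can be computed in time $\tau(A)\operatorname{poly}(\Lambda,e)$.

*Proof.* Gaussian elimination on the Jacobian matrix of $\mathbf t$ completes $\mathbf t$ to a transcendence basis and gives a circuit for $\partial\mathbf w$. By Cramer's rule, $\partial\mathbf w$ has weight $\operatorname{poly}(\Lambda)$. Lemma 2.5 gives the entries of $W_e$, and Gaussian elimination gives its kernel. The criterion for singularity follows from Lemmas 4.1 and 4.2.

(1) Replace $e$ by the least value for which $W_e$ is singular. By the same lemmas, a nonzero kernel vector has the form $\boldsymbol\gamma(s)=\kappa\,\mathbf c(\mathbf t+s\mathbf v)$ with $\kappa\in K^*$. Choose $j_0$ with $\gamma_{j_0}\neq0$. Then $c_{j_0}(\mathbf t)\neq0$, and

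$$
\sum_j\frac{\gamma_j(1)}{\gamma_{j_0}(0)}E_j=\frac{1}{c_{j_0}(\mathbf t)}\sum_jc_j(\mathbf t+\mathbf v)E_j . \tag{4}
$$

Substitute $\mathbf v=\mathbf T-\mathbf t$. This is a field isomorphism $\mathbb Q(\mathbf w,\mathbf v)\to\mathbb Q(\mathbf w,\mathbf T)$, so it causes no division by zero. The result is a circuit for $A/c_{j_0}(\mathbf t)$.

(2) The entries of $W_e$ have weight $\operatorname{poly}(\Lambda,e)$ by Lemma 2.5. The left side of (4) does not depend on $\kappa$, so we may take the coordinates of $\boldsymbol\gamma$ to be signed minors of $W_e$. Hence $A/c_{j_0}(\mathbf t)=R_1/R_2$, where the $R_i$ have polynomially bounded degrees and bit-lengths. As in (3), $A$ divides $R_1$. Mahler's inequalities [Mah] give $\|A\|_1\le2^{\sum_i\deg_iA}\|R_1\|_1$, where the $\deg_iA$ are the partial degrees.

(3) Apply Lemma 4.3. ∎

### 4.3. The elimination algorithm

**Algorithm 1 (Projections).**

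*Input:* a model $\Sigma$ and, optionally, a parametric profile.
*Output:* the profile and its projections.

- **(Step 1)** If no profile is given, choose $h_1,\dots,h_m$ in turn. Take each $h_i$ maximal such that $y_1^{(<h_1)},\dots,y_i^{(<h_i)}$ have linearly independent gradients with respect to $\mathbf x$.
- **(Step 2)** For each $i$, run through the pairs $(d,e)$ in order of increasing $d+e$, until $W_e(1,z_i,\dots,z_i^d)$ is singular.
- **(Step 3)** Compute the primitive relation among $1,z_i,\dots,z_i^d$ by Proposition 4.4, and return it as $p_i$.

*Proof of Theorem 3.1.* Step 1 involves derivatives of order at most $n$, so it takes time $\operatorname{poly}(L)$. By the Jacobian criterion, $\mathbf y^{(<\mathbf h)}$ is algebraically independent over $\mathbb C(\boldsymbol\mu,\mathbf u^{(\infty)})$, and each $y_i^{(h_i)}$ is algebraic over $\mathbb C(\boldsymbol\mu,\mathbf u^{(\infty)},\mathbf y^{(<\mathbf h)})$. The algebraic closure of the latter field in $\mathcal K$ is thus stable under differentiation, and so contains $\mathbf y^{(\infty)}$. Hence $\mathbf h$ is a profile.

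Let $d^*=\deg_{Z_i}p_i$ and $e^*=\deg_{\mathbf T}p_i$. By Lemma 4.1, $p_i(\mathbf t+s\mathbf v,Z_i)$ is a minimal polynomial of $\theta(z_i)$ over $K(s)$. It has coprime coefficients in $K[s]$ and degree $e^*$ in $s$. By the Gauss lemma, it divides every polynomial in $K[s][Z_i]$ that vanishes at $\theta(z_i)$.

Together with Lemma 4.2, this shows that the matrix in Step 2 is singular exactly when $d\ge d^*$ and $e\ge e^*$. So Step 2 stops at $(d^*,e^*)$, after time $\operatorname{poly}(L,\delta)$. The elements $1,z_i,\dots,z_i^{d^*}$ satisfy exactly one relation up to scaling. Step 3 therefore returns $p_i$ in time $\tau(p_i)\operatorname{poly}(L,\delta)$. ∎

## 5. Computing the characteristic set

Proposition 4.4 computes $C_k$ once we know which standard monomials occur in it. There are $d_1\cdots d_k$ candidates, possibly exponentially many. We find the right ones using monodromy.

### 5.1. The fiber as an orbit

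Let $V_k\subset\mathbb C^{r+k}$ be the closure of the image of $(\mathbf t,z_1,\dots,z_k)$. It is irreducible of dimension $r$. Let $\Delta(\mathbf T)$ be the squarefree part of the product of the leading coefficients and discriminants of the $p_i$ with respect to $Z_i$. Its degree is at most $2m\delta^2$.

Choose integer vectors $\mathbf a$ and $\mathbf b$, and put $\mathbf t^*=\mathbf t(\mathbf a)$ and $\mathbf z^*=\mathbf z(\mathbf a)$. We require:

**(G1)** The denominators of the model do not vanish at $\mathbf a$, $\Delta(\mathbf t^*)\ne0$, and $\Delta(\mathbf t^*+s\mathbf b)$ has $\deg\Delta$ distinct roots.

The map $\mathbf t$ is dominant, and a general line meets a reduced hypersurface transversally. So (G1) holds outside a hypersurface of degree $\operatorname{poly}(L,\delta)$. By the Schwartz–Zippel lemma, it holds with high probability for random $\mathbf a,\mathbf b$ from a range of polynomial size.

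Let $\Omega_i$ be the set of roots of $p_i(\mathbf t^*,Z_i)$. Let $O_k\subset\Omega_1\times\dots\times\Omega_k$ be the fiber of $V_k$ over $\mathbf t^*$, with $O_0$ consisting of the empty tuple. Roots are represented by isolating boxes, which can be refined to any precision in polynomial time. In the next two lemmas, "polynomial" refers to $L$, $\delta$ and the lengths of $\mathbf a,\mathbf b$.

**Lemma 5.1.** Assume (G1). Every element of $O_{k-1}$ has exactly $d_k$ extensions to an element of $O_k$, and they can be listed in polynomial time.

*Proof.* Over $\{\Delta\ne0\}$, the zero set of $p_1,\dots,p_k$ is a finite unramified covering. It is smooth, so its irreducible components are its connected components. One of them is the part of $V_k$ over $\{\Delta\ne0\}$, which has degree $[K_k:K_0]=d_1\cdots d_k$.

Let $G$ be the group induced by $\pi_1(\{\Delta\ne0\},\mathbf t^*)$ on the disjoint union of the $\Omega_i$. Then $O_k$ is the $G$-orbit of $(z_1^*,\dots,z_k^*)$ and has $d_1\cdots d_k$ elements. Transitivity gives the first claim.

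We now compute generators of $G$. If $\Delta$ is constant, $G$ is trivial. Otherwise we use Zariski's theorem [Voi, Theorem 3.22]: if a line meets a projective hypersurface transversally at smooth points, then the fundamental group of the punctured line surjects onto that of the complement of the hypersurface. By (G1), this applies to the line $\mathbf t^*+s\mathbf b$ and the union of $\{\Delta=0\}$ with the hyperplane at infinity.

The vectors $\mathbf t^*,\mathbf z^*$ have polynomial length. We get them from their circuit by modular evaluation and rational reconstruction. Step 2 of Algorithm 1 and Proposition 4.4 give circuits for multiples of the $p_i$. Lemma 4.3 then gives the polynomials $p_i(\mathbf t^*+s\mathbf b,Z_i)$ up to constant factors; its proof applies equally to a plane parametrized with rational numbers.

Isolate the roots of $\Delta(\mathbf t^*+s\mathbf b)$, using the leading coefficients and discriminants of these bivariate polynomials. Draw a connected plane graph that contains $s=0$, avoids these roots, and puts them in distinct bounded faces. A rectangular grid and one extra segment suffice, with polynomially many vertices of polynomial length in $\mathbb Q[\sqrt{-1}]$. The cycles of this graph generate the fundamental group of the punctured line.

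Above each edge, the roots of $p_i$ trace disjoint arcs, which form a semialgebraic subset of $[0,1]\times\mathbb C\subset\mathbb R^3$. Connectivity queries for semialgebraic sets in fixed dimension take polynomial time [BPR, Chapters 15–16]. So we can match the endpoints of the arcs. Composing these matchings along the fundamental cycles of a spanning tree gives generators of $G$.

The group $G$ acts on at most $m\delta$ points. Its chain of pointwise stabilizers for $z_1^*,\dots,z_m^*$, with coset representatives, is computable in polynomial time [FHL]. Given $\boldsymbol\zeta\in O_{k-1}$, the chain yields $g\in G$ taking $(z_1^*,\dots,z_{k-1}^*)$ to $\boldsymbol\zeta$. The extensions of $\boldsymbol\zeta$ are obtained by applying $g$ to the orbit of $z_k^*$ under the stabilizer of $z_1^*,\dots,z_{k-1}^*$. ∎

### 5.2. Interpolation on the orbit

For $\beta=(\beta_{i+1},\dots,\beta_k)$, write $\boldsymbol\zeta^\beta=\zeta_{i+1}^{\beta_{i+1}}\cdots\zeta_k^{\beta_k}$. The next proof combines a level-by-level choice of bases, as in [RS], with the exchange procedure of [AK].

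**Lemma 5.2.** Assume (G1). Let $0\le i<k$, and let $S\subset\prod_{j=i+1}^k\{0,\dots,d_j-1\}$ have $\rho\ge1$ elements. One can find a set $\Pi\subset O_k$ of $\rho$ extensions of $(z_1^*,\dots,z_i^*)$ such that $M=(\boldsymbol\zeta^\beta)_{\boldsymbol\zeta\in\Pi,\,\beta\in S}$ is invertible. Both the running time and $\log\|M^{-1}\|$ are polynomially bounded, with $\rho$ as an additional parameter.

*Proof.* We use maximum norms, and put $\sigma(M)=\min_{\|\xi\|=1}\|M\xi\|$. By root separation, there is a computable $\Theta\ge1$ of polynomial length that bounds the norm of the inverse Vandermonde matrix of every nonempty subset of every $\Omega_j$.

For $i\le j\le k$, let $S^j$ be the set of truncations $(\beta_{i+1},\dots,\beta_j)$ of elements of $S$. We construct a set $\Pi_j\subset O_j$ of $|S^j|$ extensions of $(z_1^*,\dots,z_i^*)$ whose square matrix $M_j$ satisfies

$$
\sigma(M_j)\ge(8\rho\Theta)^{-(j-i)}.
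$$

Start with $\Pi_i=\{(z_1^*,\dots,z_i^*)\}$ and $M_i=(1)$.

Given $\Pi_j$, index rows by all extensions of its elements to $O_{j+1}$, and columns by $S^j\times\{0,\dots,d_{j+1}-1\}$. The matrix of monomial values is a block-diagonal matrix of Vandermonde blocks multiplied by $M_j\otimes I$. Deleting the columns outside $S^{j+1}$ does not decrease $\sigma$. The resulting matrix $M'$ therefore satisfies

$$
\sigma(M')\ge\epsilon:=\Theta^{-1}(8\rho\Theta)^{-(j-i)}.
$$

Round $M'$ to a matrix $M''$ with dyadic real and imaginary parts, so that $\|M'-M''\|\le\epsilon/(8\rho)$. Then $\sigma(M'')\ge\epsilon/2$. Select a basis among the rows of $M''$. While exchanging one selected row for another row more than doubles the absolute value of the determinant, make the exchange. There are polynomially many exchanges, since all nonzero minors of $M''$ have absolute value between $2^{-\operatorname{poly}}$ and $2^{\operatorname{poly}}$.

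At the end, Cramer's rule expresses each row of $M''$ through the selected rows with coefficients of absolute value at most $2$. Hence the selected submatrix of $M''$ has $\sigma\ge\epsilon/(4\rho)$, and the corresponding submatrix of $M'$ has $\sigma\ge\epsilon/(8\rho)$. Its rows define $\Pi_{j+1}$. ∎

### 5.3. Finding the support

Fix $k$. Write

$$
C_k=c(\mathbf T)Z_k^{d_k}-\sum_{\alpha\in S_0}c_\alpha(\mathbf T)\mathbf Z^\alpha,
$$

with standard exponents $\alpha$ and $c_\alpha\ne0$. For $0\le i<k$, let $S_i$ be the set of tails $(\alpha_{i+1},\dots,\alpha_k)$ of the elements of $S_0$. Let $S_k$ consist of the empty tuple. Grouping terms gives

$$
C_k=c(\mathbf T)Z_k^{d_k}-\sum_{\beta\in S_i}c_{i,\beta}(\mathbf T,Z_1,\dots,Z_i)\,\mathbf Z^\beta. \tag{5}
$$

Each $c_{i,\beta}(\mathbf t,z_1,\dots,z_i)$ is nonzero, because standard monomials are linearly independent. We add a second requirement on $\mathbf a$:

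**(G2)** $c(\mathbf t^*)\ne0$, and $c_{i,\beta}(\mathbf t^*,z_1^*,\dots,z_i^*)\neq0$ for all $i<k$ and $\beta\in S_i$.

**Lemma 5.3.** Given an integer $B'\ge B$, the set $S_0$ can be computed in time $\operatorname{poly}(L,\delta,B')$.

*Proof.* Condition (G2) asks that at most $mB'+1$ nonzero rational functions of degree $\operatorname{poly}(L,B')$ do not vanish at $\mathbf a$. So random $\mathbf a,\mathbf b$ from a range of size $\operatorname{poly}(L,\delta,B')$ satisfy (G1) and (G2) with high probability.

By Proposition 4.4(2), applied to the $\mathbf Z$-monomials of $C_k$, the coefficients of $C_k$ have bit-length $\operatorname{poly}(L,B')$. Therefore

$$
\gamma_{i,\beta}=c_{i,\beta}(\mathbf t^*,z_1^*,\dots,z_i^*)/c(\mathbf t^*)
$$

is a nonzero *rational* number of polynomial length. In particular, $|\gamma_{i,\beta}|\ge2^{-\Lambda}$ for a known $\Lambda=\operatorname{poly}(L,\delta,B')$.

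We compute $S_i$ for $i=k-1,\dots,0$. The set $S=\{0,\dots,d_{i+1}-1\}\times S_{i+1}$ contains $S_i$ and has at most $\delta B'$ elements. If it is empty, so is $S_i$. Otherwise take $\Pi$ from Lemma 5.2 and consider the system

$$
\sum_{\beta\in S}\gamma_\beta\boldsymbol\zeta^\beta=\zeta_k^{d_k},\qquad\boldsymbol\zeta\in\Pi .
$$

The polynomial $C_k$ vanishes on $V_k$, and all $\boldsymbol\zeta\in\Pi$ begin with $z_1^*,\dots,z_i^*$. By (5), the unique solution has $\gamma_\beta=\gamma_{i,\beta}$ for $\beta\in S_i$, and $\gamma_\beta=0$ otherwise.

The bound on $\|M^{-1}\|$ lets us compute this solution within $2^{-\Lambda-2}$ from approximations of the roots with polynomially many bits. This distinguishes its zero entries from its nonzero entries, and gives $S_i$. ∎

**Algorithm 2 (Characteristic set).**

*Input:* a model and a parametric profile.
*Output:* $C_1,\dots,C_m$.

- **(Step 1)** Compute $d_1,\dots,d_m$ by Lemma 5.1.
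- **(Step 2)** For each $k$, repeat the following with $B'=1,2,4,\dots$ until $C_k$ is found.
  - (a) Run the procedure of Lemma 5.3 for the time allotted to $B'$. Pass to the next $B'$ unless it returns a set $S$ of at most $B'$ standard exponents.
  - (b) Apply Proposition 4.4, with $e=B'$, to $z_k^{d_k}$ and the $\mathbf z^\alpha$ with $\alpha\in S$. If there is a relation, return it as $C_k$.

*Proof of Theorem 3.2.* Step 1 takes time $\operatorname{poly}(L,\delta)$. We have $C_k=p_k$ exactly when $d_k=\deg_{Z_k}p_k$. This proves (1).

Standard monomials are linearly independent. So Proposition 4.4 applies in Step 2(b), whatever set $S$ was returned, and any primitive relation it finds is $C_k$. Each round takes time $\operatorname{poly}(L,\delta,B')$, and the first round with $B'\ge B$ succeeds with high probability. Generators of $F$ are read off from (2).

Finally, $V_m$ is a component of the zero set of $C_1,\dots,C_m$. The hypersurface $p_i=0$ is the closure of a linear projection of $V_m$. Bézout's inequality gives $\delta\le\deg V_m\le B^m$, which proves the claim for bounded $m$. ∎

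## 6. Assessing structural identifiability

Let $\boldsymbol\nu$ range over $\overline{\mathcal K}^{\ell}$. Write $M_{kj}(\mathbf y,\mathbf u)\in\mathcal E$ for the value of the monomial $M_{kj}$ from (2). Write $H(\boldsymbol\nu;\mathbf y,\mathbf u)$ for the value of $H$ when $\boldsymbol\mu,\mathbf Y,\mathbf U$ are replaced by $\boldsymbol\nu,\mathbf y,\mathbf u$. Define

$$
\mathcal Z_{\rm SE}=\Big\{\boldsymbol\nu:\ \sum_ja_{kj}(\boldsymbol\nu)\,M_{kj}(\mathbf y,\mathbf u)^{(i)}=0\ \text{ for all }k\text{ and }0\le i<N_k,\quad H(\boldsymbol\nu;\mathbf y,\mathbf u)\ne0\Big\},
$$

$$
\mathcal Z_{\rm ME}=\Big\{\boldsymbol\nu:\ a_{kj}(\boldsymbol\nu)a_{k1}(\boldsymbol\mu)=a_{kj}(\boldsymbol\mu)a_{k1}(\boldsymbol\nu)\ \text{ for all }k,j,\quad \prod_ka_{k1}(\boldsymbol\nu)\ne0\Big\}.
$$

The ME part of the next statement is the classical field membership criterion [Oll]. For the SE part, compare [OPPS1].

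**Proposition 6.1.** Let $\varphi=\varphi_1/\varphi_2$ with $\varphi_1,\varphi_2\in\mathbb C[\boldsymbol\mu]$. Put

$$
g(\boldsymbol\nu)=\varphi_1(\boldsymbol\nu)\varphi_2(\boldsymbol\mu)-\varphi_1(\boldsymbol\mu)\varphi_2(\boldsymbol\nu).
$$

Then $\varphi\in\mathcal E$ if and only if $g$ vanishes on $\mathcal Z_{\rm SE}$. Likewise, $\varphi\in F$ if and only if $g$ vanishes on $\mathcal Z_{\rm ME}$.

*Proof.* Both sets contain $\boldsymbol\mu$. They are defined over $\mathcal E$ and $F$, respectively. If $\varphi$ is outside the field in question, some automorphism $\psi$ of $\overline{\mathcal K}$ fixes that field and moves $\varphi$. Then $\psi(\boldsymbol\mu)$ belongs to the corresponding set, and $g(\psi(\boldsymbol\mu))\ne0$.

Suppose $\varphi=Q_0(\mathbf y,\mathbf u)/Q_1(\mathbf y,\mathbf u)$ for differential polynomials $Q_0,Q_1$ over $\mathbb C$. Apply Lemma 2.4(1) to $Q=\varphi_1Q_1-\varphi_2Q_0\in P$. In the resulting polynomial identity, replace $\boldsymbol\mu$ by $\boldsymbol\nu\in\mathcal Z_{\rm SE}$ and $\mathbf Y,\mathbf U$ by $\mathbf y,\mathbf u$. The derivatives of $C_k$ of order less than $N_k$ become zero. By Lemma 2.1, so do all the others. Since $H$ stays nonzero, $Q$ becomes zero, which gives $g(\boldsymbol\nu)=0$.

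Suppose $\varphi=Q_0(\mathbf c)/Q_1(\mathbf c)$, where $\mathbf c$ is the tuple of the ratios $a_{kj}/a_{k1}$. The identity $\varphi_1Q_1(\mathbf c)=\varphi_2Q_0(\mathbf c)$ can be evaluated at any $\boldsymbol\nu\in\mathcal Z_{\rm ME}$. Since $\mathbf c(\boldsymbol\nu)=\mathbf c(\boldsymbol\mu)$, it gives $g(\boldsymbol\nu)=0$. ∎

*Proof of Theorem 3.3.* Local identifiability of either kind is a Jacobian rank condition that can be tested in randomized polynomial time [Sed, OPPS2].

The SE field is contained in $F$, with equality exactly when each $a_{kj}/a_{k1}$ is SE-identifiable. So the remaining questions amount to at most $mB+2$ applications of Proposition 6.1.

Each application asks whether $g$ vanishes on a set $\{e_1=\dots=e_N=0,\ e_0\ne0\}$ with $N\le mB$. Equivalently, it asks whether

$$
e_1,\ \dots,\ e_N,\ 1-\nu_0e_0g
$$

have no common zero. These polynomials have $\ell+1$ unknowns and degree at most $d=O(LB)$. By Lemma 2.5 and Proposition 4.4(2), we can compute circuits for their coefficients, which lie in $\mathbb Q(\boldsymbol\mu,\mathbf x,\mathbf u^{(\le n+B)})$, in time $(LB)^{O(\ell+1)}$.

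By the effective Nullstellensatz [Jel], they have no common zero if and only if $1$ is a combination of them with multipliers of degree at most $2d^{\ell+1}$. This is a linear system of size $(LB)^{O(\ell^2+1)}$. We decide its solvability as in Section 2.4. ∎

## 7. Limits of the bounds

*Proof of Theorem 3.4.* (1) Plaisted [Pla] proved that it is NP-hard to decide whether two nonzero sparse polynomials $A_1,A_2\in\mathbb Z[X]$, with binary exponents, have a nonconstant common factor. Consider the model

$$
x_1'=x_2'=0,\qquad y_1=x_1,\qquad y_2=A_1(x_1)x_2,\qquad y_3=A_2(x_1)x_2 .
$$

Every profile has two entries equal to $1$ and one equal to $0$. Its projections are two of the $Y_j'$ and, up to sign,

$$
\frac{A_2(Y_1)Y_2-A_1(Y_1)Y_3}{\gcd(A_1,A_2)(Y_1)} .
$$

If the gcd is constant, the length of the result is linear in that of the model. Run the hypothetical algorithm for the time it would need in this case. Declare $A_1,A_2$ coprime exactly when it stops and one of the returned polynomials is a nonzero rational multiple of $A_2Y_2-A_1Y_3$. In either case the answer is correct with probability at least $3/4$.

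(2) An algebraic branching program is a graph with layers $0,\dots,k$, with a single source in layer $0$ and a single sink in layer $k$. Its edges join consecutive layers and carry affine forms $\lambda_{ab}\in\mathbb Z[\boldsymbol\mu]$. It computes the sum $\Phi(\boldsymbol\mu)$, over all source-to-sink paths, of the products of the labels.

Put $x_{\rm source}=u$. For every other vertex $b$, introduce a state with $x_b'=\sum_a\lambda_{ab}x_a$, and let $y=x_{\rm sink}$. For $j<k$, the derivative $y^{(j)}$ is a linear form in the states of layer $k-j$. Moreover, $y^{(k)}=\Phi u$.

If $\Phi=0$, the projection is a single variable $Y^{(j)}$. Otherwise it is $\pm(Y^{(k)}-\Phi U)$. An error-free algorithm with the bound of Theorem 3.1 would thus put the problem "$\Phi=0$" in $\mathsf{RP}$. That problem is in $\mathsf{coRP}$, so it would be in $\mathsf{ZPP}$.

(3) We encode graphs by tensors, a standard device (cf. [AS]). Let $\Gamma$ be the disjoint union of connected graphs $\Gamma_1,\Gamma_2$, with $N$ vertices in all. The parameters are the entries of an $N\times N$ matrix $X$, with columns $X_a$ indexed by the vertices. Take one state with $x'=0$. As outputs, take all entries of

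$$
\sum_aX_a^{\otimes2},\qquad\sum_aX_a^{\otimes3},\qquad\sum_{(a,b)\text{ adjacent}}X_a\otimes X_b .
$$

The output equations are both the projections and the characteristic set. So $L,\delta,B$ are polynomial in $N$.

A matrix $\nu$ belongs to $\mathcal Z_{\rm ME}$ exactly when $X^{-1}\nu$ fixes the three tensors obtained at $X=I$. The first condition makes $X^{-1}\nu$ orthogonal. The second makes it a monomial matrix whose nonzero entries are cube roots of unity, because the Hessian determinant of $\sum\xi_a^3$ is proportional to $\prod\xi_a$. Together they make it a permutation matrix. The third condition says that this permutation is an automorphism of $\Gamma$.

By Proposition 6.1, $\varphi=\sum_{a\in\Gamma_1}X_{1a}$ is globally ME-identifiable exactly when every automorphism of $\Gamma$ preserves $\Gamma_1$. This holds exactly when $\Gamma_1\not\cong\Gamma_2$. ∎
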